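\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Conv}{Conv}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title[Flat families of pointed toric varieties]{Flat families of pointed toric varieties and unimodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Rocco and Schaffler attached to a lattice polytope $P$ a family of degenerations of the toric variety $X_P$ with $m$ marked points, extending the universal curve of the Losev--Manin space. We classify the polytopes for which this family is flat once $m\geq\min\{\dim P,140\}+2$. In this range, flatness is equivalent to reducedness of the fibers, and both hold exactly when the edge directions of $P$ form a unimodular system. In particular, a number of points independent of the dimension decides whether all the families of $P$ are flat. This rests on a Helly-type theorem for the lattices parallel to the faces of a polytope. Cross-polytopes show that three points are not enough.
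\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the flatness of the families of pointed toric varieties constructed by Di Rocco and Schaffler in \cite{DRS22}. Their prototype is the universal curve over the Losev--Manin space \cite{LM00}, which is flat and whose fibers are reduced chains of projective lines. Schaffler and Tevelev proved that the analogous family for $\PP^2$ is flat with reduced fibers, and used it to compactify the moduli space of points in the plane \cite{ST21}. For other toric varieties these properties can fail. We determine when they hold for every number of marked points, and we show that a bounded number of points detects any failure.

\subsection{The families under consideration}

We work over $\C$. Let $M$ and $N$ be dual lattices of rank $d\geq1$, and let $P\subseteq M_\R$ be a full dimensional lattice polytope with inner normal fan $\Sigma_P$. Let $q\colon N_\R^m\to N_\R^m/N_\R$ be the quotient by the diagonal. The cones $q(\tau)$, for $\tau\in\Sigma_P^m$, have a common refinement $\cQ(P,m)$. Its toric variety is the normalized Chow quotient of $X_P^m$ by the dense torus $H$ of $X_P$ \cite{KSZ91}. The fan
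\[
\cR(P,m)=\{q^{-1}(\xi)\cap\tau\mid\xi\in\cQ(P,m),\ \tau\in\Sigma_P^m\}
\]
gives a toric morphism
\[
f_m\colon X_{\cR(P,m)}\to X_{\cQ(P,m)}
\]
with general fiber $X_P$. Its sections make it a family of pointed degenerations of $X_P$.

By \cite[Theorem~3.10]{DRS22}, $f_m$ is flat with reduced fibers if and only if every non-empty cell of every overlay of $m$ lattice translates of $\Sigma_P$ contains a lattice point. This condition is verified there for simplices \cite[Theorem~3.12]{DRS22}. It involves infinitely many subdivisions for each $m$. It also gives no obstruction to flatness alone, and $f_m$ can in fact be flat with non-reduced fibers \cite[Example~5.3]{DRS22}.

\subsection{Relation with toric stacks and discrete convexity}

Families such as $f_m$ become flat with reduced fibers after passing to toric stacks \cite{AM16,Mol21}, in the spirit of weak semistable reduction \cite{AK00}. Nabijou \cite{Nab23} constructs in this way a larger class of toric configuration spaces. Our question is what happens on the varieties themselves.

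The answer is a classical condition. An \emph{edge vector} of $P$ is a primitive vector of $M$ parallel to an edge of $P$. The polytope is \emph{edge-unimodular} if any $d$ linearly independent edge vectors form a basis of $M$. This condition governs the lattice points of Minkowski sums in the work of Danilov--Koshevoy \cite{DK04}, Howard \cite{How07}, and Baldwin--Klemperer \cite{BK19}; see \cite{TY19} for a unified account. In that theory a failure of unimodularity is detected by adding up to $d$ segments, one for each edge vector involved. The same idea, combined with the criterion of \cite{DRS22}, shows that for $m\geq d$ the fibers of $f_m$ are reduced exactly when $P$ is edge-unimodular. The work in this paper consists in replacing reducedness by flatness, and $d$ by an absolute constant.

\subsection{Main results}

\begin{theorem}\label{thm-main}
Let $P$ be a $d$-dimensional lattice polytope and put $\mu=\min\{d,140\}$.
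\begin{itemize}
\item[(i)] If $P$ is edge-unimodular, then $f_m$ is flat with reduced fibers for all $m$.
\item[(ii)] If $f_m$ has reduced fibers for one $m\geq\mu$, then $P$ is edge-unimodular.
\item[(iii)] If $f_m$ is flat for one $m\geq\mu+2$, then $P$ is edge-unimodular.
\end{itemize}
In particular, for $m\geq\mu+2$, flatness of $f_m$, reducedness of its fibers, and edge-unimodularity of $P$ are equivalent.
\end{theorem}

No smoothness or simplicity of $P$ is assumed. For surfaces and $m\geq4$, the theorem says that $f_m$ is flat precisely for the five smooth toric del Pezzo surfaces (Corollary~\ref{cor-surfaces}).

There are two ingredients. In \S\,\ref{sec-families} we show that two additional marked points turn a non-reduced fiber into a failure of flatness.

\begin{theorem}[Theorem~\ref{thm-flat}]
Let $m\geq\min\{d,3\}$. If $f_{m+2}$ is flat, then $f_m$ has reduced fibers.
\end{theorem}

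For a face $F$ of $P$, let $M_F\subseteq M$ be the lattice of vectors parallel to $F$. The fibers of $f_m$ are reduced if and only if all sums $M_{F_1}+\dots+M_{F_m}$ are saturated in $M$ (Proposition~\ref{prop-reduced}). The second ingredient, proved in \S\,\ref{sec-helly}, is therefore a statement about polytopes.

\begin{theorem}[Theorem~\ref{thm-helly}]
Let $P$ be a lattice polytope of any dimension. If $M_{F_1}+\dots+M_{F_{140}}$ is saturated for all faces $F_1,\dots,F_{140}$, then $P$ is edge-unimodular. Consequently, the sum of any number of lattices $M_F$ is saturated.
\end{theorem}

Faces cannot be replaced by edges here, as there are arbitrarily large minimal non-unimodular sets of vectors. The point is to gather many edges into few faces.

In \S\,\ref{sec-examples} we show that the bound $\mu$ in Theorem~\ref{thm-main}~(ii) is optimal for $d\leq4$. We also give, for every $d\geq4$, a polytope for which $f_3$ is flat with reduced fibers while $f_4$ has non-reduced fibers. So the best constant that can replace $140$ is at least $4$. We do not determine it.

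\section{Sums of face lattices}

We view elements of $N_\R$ as linear functions on $M_\R$. Faces are non-empty, and $P$ is a face of itself. For a polytope $Q$ and $x\in N_\R$, let $Q^x$ be the face on which $x$ is minimal. Recall that $(Q^x)^{x'}=Q^{x+\varepsilon x'}$ for small $\varepsilon>0$. For a face $F$ of $P$, we write $L_F$ for the linear space parallel to $F$, so that $M_F=L_F\cap M$. The normal cone $\sigma_F\in\Sigma_P$ spans $L_F^\perp$. The set of edge vectors of $F$, with both signs, is denoted by $E(F)$. A subgroup of $M$ is \emph{saturated} if it contains all points of $M$ in its real span.

\begin{definition}
The polytope $P$ is \emph{$m$-saturated} if $M_{F_1}+\dots+M_{F_m}$ is saturated for all faces $F_1,\dots,F_m$ of $P$.
\end{definition}

Since the $F_i$ may be vertices, the condition gets stronger as $m$ grows. It is inherited by each face $F$, regarded as a lattice polytope for $M_F$.

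\begin{lemma}\label{lem-easy}
If $P$ is edge-unimodular, then every set of edge vectors generates a saturated subgroup, $E(F)$ generates $M_F$ for every face $F$, and $P$ is $m$-saturated for all $m$. If $P$ is $d$-saturated, then it is edge-unimodular.
\end{lemma}

\begin{proof}
In an edge-unimodular polytope, an independent set of edge vectors extends to a basis of $M$. This gives the first claim, and the next two follow because $E(F)$ spans $L_F$. For the last claim, take $F_1,\dots,F_d$ to be edges.
\end{proof}

We say that a face $G$ \emph{covers} $F$ if $F$ is a facet of $G$. The spaces $L_G/L_F$, for $G$ covering $F$, span $M_\R/L_F$.

\begin{lemma}\label{lem-direct}
Let $\Gamma=M_{F_1}+\dots+M_{F_m}$.
\begin{itemize}
\item[(i)] If $\Gamma$ is not saturated, then one can replace each $F_i$ by one of its faces so that the sum is direct and still not saturated.
\item[(ii)] If the sum is direct, then one can enlarge $F_1$ so as to obtain a direct sum $\Gamma'$ of rank $d$ with $\Gamma'\cap\R\Gamma=\Gamma$.
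\end{itemize}
In particular, $P$ is $m$-saturated if and only if every direct sum $M_{F_1}\oplus\dots\oplus M_{F_m}$ of rank $d$ equals $M$.
\end{lemma}

\begin{proof}
Suppose that $\sum w_i=0$ with $w_i\in L_{F_i}$ and $w_j\neq0$. Replace $F_j$ by a facet not parallel to $w_j$. The new sum is contained in $\Gamma$ and has the same span, so it is not saturated. Repeating this proves (i).

If $\Gamma$ has rank less than $d$, then some $G$ covering $F_1$ has $M_G=M_{F_1}\oplus\Z g$ with $g\notin\R\Gamma$. Replacing $F_1$ by $G$ changes $\Gamma$ into $\Gamma\oplus\Z g$. Repeating this proves (ii).
\end{proof}

\begin{lemma}\label{lem-generate}
Let $G$ be a face. Suppose that for each facet $G'$ of $G$ there is a linear function $\nu_{G'}$ on $L_G$ with kernel $L_{G'}$ and with values in $\{0,\pm1\}$ on $E(G)$. Then every $u\in L_G$ on which all the $\nu_{G'}$ are integers is an integral combination of $E(G)$.
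\end{lemma}

\begin{proof}
We use induction on the dimension of a face $K$ of $G$ with $u\in L_K$. If $K$ is a vertex, then $u=0$. Otherwise, choose a facet $K'$ of $K$, a facet $G'$ of $G$ containing $K'$ but not $K$, and $e\in E(K)$ with $\nu_{G'}(e)=1$. The vector $u-\nu_{G'}(u)e$ lies in $L_{K'}$ and satisfies the same hypothesis.
\end{proof}

\section{Reducedness and flatness over toric Chow quotients}\label{sec-families}

\subsection{A finite criterion for reducedness}

We use the following result of Di Rocco and Schaffler \cite[Proposition~3.8 and Theorem~3.10]{DRS22}. The morphism $f_m$ has reduced fibers if and only if it is flat with reduced fibers. This happens if and only if, for all $v_1,\dots,v_m\in N$ and all faces $F_1,\dots,F_m$, the cell
\[
C=\bigcap_{i=1}^m(\sigma_{F_i}-v_i)
\]
is empty or contains a point of $N$.

\begin{proposition}\label{prop-reduced}
The morphism $f_m$ has reduced fibers if and only if $P$ is $m$-saturated. In this case it is flat.
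\end{proposition}

\begin{proof}
Let $P$ be $m$-saturated. A non-empty cell $C$ contains no line, so it has a vertex $x$. Put $G_i=P^{x+v_i}$. If $z\in N_\R$ vanishes on all the $L_{G_i}$, then $x\pm\varepsilon z\in C$, and so $z=0$. Hence $\sum M_{G_i}$ has rank $d$, and therefore equals $M$. As $x$ agrees with $-v_i$ on $M_{G_i}$, it lies in $N$.

If $P$ is not $m$-saturated, then Lemma~\ref{lem-direct} gives a proper subgroup $\bigoplus M_{F_i}$ of rank $d$. Choose $x\in N_\R\setminus N$ integral on this subgroup, and $v_i\in N$ agreeing with $-x$ on $M_{F_i}$. After adding to $v_i$ a lattice point far inside $\sigma_{F_i}$, we have $x+v_i\in\sigma_{F_i}$. The corresponding cell is $\{x\}$.
\end{proof}

\subsection{An obstruction to flatness}

A \emph{relation} among faces $G_1,\dots,G_n$ is a tuple $w\in\prod L_{G_i}$ with $\sum w_i=0$. The relations form the annihilator of $q(\sigma_{G_1}\times\dots\times\sigma_{G_n})$. The next lemma says that flatness forces certain walls to be present in $\cQ(P,n)$.

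\begin{lemma}\label{lem-wall}
Let $F_1,\dots,F_{n-2},G$ be faces, and let $\kappa\in N$ be such that $G'=G^\kappa$ is a facet of $G$. Assume that
\[
\Gamma=M_{F_1}+\dots+M_{F_{n-2}}+M_{G'}
\]
has rank $d$ and does not contain $M_G$. If $f_n$ is flat, then there are faces $G_1,\dots,G_n$ whose relations form a line, spanned by a tuple $w$ with
\[
w_i\in L_{F_i}\ (i\leq n-2),\qquad w_{n-1},w_n\in L_G,\qquad\kappa(w_{n-1})\kappa(w_n)>0.
\]
\end{lemma}

\begin{proof}
Consider the finitely many hyperplanes $w^\perp\subseteq N_\R^n/N_\R$, where $w\neq0$ spans the relations among some $n$ faces. Each codimension one cone of $\cQ(P,n)$ lies in a codimension one cone of the form $q(\tau)$, and hence in one of these hyperplanes. So every closed chamber of this arrangement lies in a cone of $\cQ(P,n)$.

Let $\sigma=\sigma_{F_1}\times\dots\times\sigma_{F_{n-2}}\times\sigma_G\times\sigma_G$. Choose $y$ in its relative interior so general that each element of $M^n$ vanishing at $y$ vanishes on $\sigma$. Put $G''=G^{-\kappa}$. For small $\varepsilon$, the points
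\[
y(s,t)=y+(0,\dots,0,s\kappa,-t\kappa),\qquad 0\leq s,t\leq\varepsilon,
\]
lie in $\tau=\sigma_{F_1}\times\dots\times\sigma_{F_{n-2}}\times\sigma_{G'}\times\sigma_{G''}$. A tuple $w$ as above can take both signs on this square only if it vanishes on $\sigma$ and $\kappa(w_{n-1})\kappa(w_n)>0$. Suppose that the conclusion fails. Then $q$ maps the square into a single cone $\xi\in\cQ(P,n)$, so the square lies in $\eta=q^{-1}(\xi)\cap\tau\in\cR(P,n)$.

The cones $L_G\cap\sigma_{G'}^\vee$ and $L_G\cap\sigma_{G''}^\vee$ have non-empty interior in $L_G$, and $\Gamma\cap M_G$ is a proper subgroup of finite index in $M_G$. Thus there are $u\in M_G\cap\sigma_{G'}^\vee$ and $u'\in M_G\cap\sigma_{G''}^\vee$ in the same non-zero class modulo $\Gamma$. Write $u-u'=u_1+\dots+u_{n-1}$, with $u_i\in M_{F_i}$ for $i\leq n-2$ and $u_{n-1}\in M_{G'}$. The tuples
\[
p=(0,\dots,0,u,0),\qquad p'=(u_1,\dots,u_{n-1},u')
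\]
lie in $\eta^\vee\cap M^n$, and the entries of each sum to $u$. Moreover, $p$ vanishes at the points $y(0,t)$ and $p'$ vanishes at the points $y(s,0)$.

We now use that flat homomorphisms of monoid algebras come from integral homomorphisms of monoids \cite[\S\,4]{Kat89}. Explicitly, let $\Lambda=\{w\in M^n\mid\sum w_i=0\}$, $A=\C[\xi^\vee\cap\Lambda]$, and $B=\C[\eta^\vee\cap M^n]$. Since $p-p'\in\Lambda$, there are $a,a'\in\xi^\vee\cap\Lambda$ with $a+p=a'+p'$. As $B$ is flat over $A$,
\[
\chi^{a+p}\in\chi^aB\cap\chi^{a'}B=(\chi^aA\cap\chi^{a'}A)B.
\]
These ideals are monomial. Hence $p=b+p^0$ and $p'=b'+p^0$ for some $b,b'\in\xi^\vee\cap\Lambda$ and $p^0\in\eta^\vee\cap M^n$.

On $\eta$ we have $0\leq p^0\leq p$ and $p^0\leq p'$, so $p^0$ vanishes at $y$, $y(\varepsilon,0)$, and $y(0,\varepsilon)$. Therefore $p^0_i\in M_{F_i}$ for $i\leq n-2$, and $p^0_{n-1},p^0_n\in M_G\cap\ker\kappa=M_{G'}$. This gives $u=\sum p_i^0\in\Gamma$, a contradiction.
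\end{proof}

\begin{theorem}\label{thm-flat}
Let $m\geq\min\{d,3\}$. If $f_{m+2}$ is flat, then $P$ is $m$-saturated, and hence $f_m$ has reduced fibers.
\end{theorem}

\begin{proof}
Put $n=m+2$. We first prove the following.
\begin{itemize}
\item[$(*)$] A direct sum $\Gamma=M_{F_1}\oplus\dots\oplus M_{F_m}$ contains every edge vector in its span.
\end{itemize}
By Lemma~\ref{lem-direct}~(ii) we may assume that $\Gamma$ has rank $d$. Suppose that an edge $G$ has edge vector $e\notin\Gamma$, and apply Lemma~\ref{lem-wall}. Both $w_{n-1}$ and $w_n$ are non-zero multiples of $e$, so $(0,\dots,0,e,-e)$ is a relation among $G_1,\dots,G_n$. It must be proportional to $w$, which contradicts $\kappa(w_{n-1})\kappa(w_n)>0$. This proves $(*)$. Since a direct sum has at most $d$ non-zero summands, $(*)$ applies to all direct sums of at most three face lattices.

By $(*)$ and Lemma~\ref{lem-direct}, it remains to show that $E(P)$ generates $M$. Let $F$ be a facet of $P$ with primitive inner normal $\rho$. Applying $(*)$ to the sums $M_F\oplus\Z e$, we see that $|\rho|$ takes a single non-zero value $\delta$ on $E(P)$. By Lemma~\ref{lem-generate}, it suffices to show that $\delta=1$ for every $F$.

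Suppose that $\delta\geq2$, and pick $e\in E(P)$ with $\rho(e)=\delta$. Apply Lemma~\ref{lem-wall} with $G=P$ and $\kappa=\rho$, taking for $F_1$ an edge parallel to $e$ and for the other $F_i$ vertices. After rescaling $w$ we obtain
\[
w_1=-e,\qquad w_{n-1}+w_n=e,\qquad 0<\rho(w_n)<\delta.
\]
We have $L_{G_{n-1}}\cap L_{G_n}=0$, since otherwise there would be a non-zero relation with first entry $0$. Let $K$ be a facet of $G_n$ and let $e'\in E(G_n)\setminus L_K$. By $(*)$, the group $M_K\oplus\Z e'$ contains $E(G_n)$. By $(*)$ again, $M_{G_{n-1}}\oplus M_K\oplus\Z e'$ contains $e$, so $w_n\in M_K\oplus\Z e'$. As $K$ and $e'$ are arbitrary, Lemma~\ref{lem-generate} shows that $w_n$ is an integral combination of edge vectors. Hence $\rho(w_n)\in\delta\Z$, a contradiction.
\end{proof}

\section{A dimension-free criterion for edge-unimodularity}\label{sec-helly}

\begin{theorem}\label{thm-helly}
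Every $140$-saturated lattice polytope is edge-unimodular.
\end{theorem}

Until the end of the proof, $P$ is a counterexample of least dimension. Its proper faces are then edge-unimodular. We will find a subgroup $M^0\subseteq M$ of index two, generated by one face lattice and by edge vectors $e_1,\dots,e_k$, and then gather the $e_i$ into $138$ faces whose lattices lie in $M^0$. Whether a face $P^x$ has $e_i$ as an edge vector is controlled by sign conditions on $x$. The minimality of $k$ will make the conditions for different $i$ nearly independent.

\subsection{Minimal configurations}

Let $k$ be the least integer for which some sum $M_F+\Z e_1+\dots+\Z e_k$, with $F$ a face and $e_i\in E(P)$, is not saturated. Then $k\geq140$, and
\begin{equation}\label{eq-min}
M_G+\Z g_1+\dots+\Z g_r\ \text{ is saturated for all faces $G$, all $g_a\in E(P)$, and all $r<k$.}
\end{equation}
Call $(F;e_1,\dots,e_k)$ a \emph{minimal configuration} if
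\[
M^0=M_F\oplus\Z e_1\oplus\dots\oplus\Z e_k
\]
is a proper subgroup of $M$ of rank $d$. One exists by Lemma~\ref{lem-direct}. The elements of $[k]=\{1,\dots,k\}$ will be called \emph{positions}. For $j\in[k]$, let $x_j\in N_\R$ vanish on $L_F$ and satisfy $x_j(e_l)=\delta_{jl}$. Write $\bar u=(x_1(u),\dots,x_k(u))$, which identifies $M/M_F$ with a lattice $\bar M\supseteq\Z^k$.

The next lemma is a relative form of the classical fact that a minimal matrix which is not totally unimodular has determinant $\pm2$ and an inverse with entries $\pm\frac12$; see \cite{Cam65,Tru92}.

\begin{lemma}\label{lem-half}
For every minimal configuration, $\bar M=\Z^k\cup(\frac12+\Z)^k$, so $M^0$ has index two. If $g\in E(P)$, then $\bar g$ is $0$, one of the $\pm\bar e_j$, or an element of $\{\pm\frac12\}^k$. The images of the last kind span $\R^k$.
\end{lemma}

\begin{proof}
Let $\delta=[M:M^0]\geq2$. By \eqref{eq-min}, any $k-1$ of the $\bar e_j$ generate a saturated subgroup of $\bar M$. So a vector of $\bar M$ with one integral entry lies in $\Z^k$.

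Let $G$ cover $F$, and let $v\in\bar M$ generate $M_G/M_F$. If $v_j\neq0$, then by \eqref{eq-min} the vector $v$ and the $\bar e_l$ with $l\neq j$ form a basis of $\bar M$, so $|v_j|=1/\delta$. It follows that no entry of $v$ is an integer, and hence $v\in\{\pm1/\delta\}^k$. These vectors span $\R^k$, so two of them, $v$ and $v'$, are not proportional. Each of $v+v'$ and $v-v'$ has a zero entry and is therefore integral. Thus $2v\in\Z^k$ and $\delta=2$.

Let $g\in E(P)$ with $x_j(g)\neq0$. Replacing $e_j$ by $g$ gives a subgroup of index $2|x_j(g)|$, and this index is $1$ or $2$ by what we have proved. If it is $1$, then $\bar g$ is not integral, and the same argument at each position gives $\bar g\in\{\pm\frac12\}^k$. If it is $2$, we have a new minimal configuration. Were $x_l(g)=\pm1$ for some $l\neq j$, the vector $(\frac12,\dots,\frac12)$ would have an integral $l$-th entry and a non-integral $j$-th entry in the new configuration, which is impossible. So $\bar g=\pm\bar e_j$.

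Finally, an edge vector of $G$ not parallel to $F$ maps to a non-zero multiple of $v$, hence to $\pm v$. This gives the last claim.
\end{proof}

Fix a minimal configuration. Call a vector of $M$ \emph{even} if it lies in $M^0$, and \emph{odd} otherwise. For each facet $c$ of $F$, let $x_c\in N_\R$ vanish on $L_c$ and on all the $e_j$, and map $M_F$ onto $\Z$. By \eqref{eq-min},
\begin{equation}\label{eq-facet}
x_c(b)\in\{0,\pm1\}\qquad\text{for all }b\in E(P)\cap M_F.
\end{equation}
The positions and the facets of $F$ together are called \emph{coordinates}. A coordinate $c$ is \emph{integral} if $x_c\in N$. Otherwise it is \emph{half-integral}, and $x_c$ takes values in $\frac12+\Z$ on odd vectors. All positions are half-integral.

Two distinct coordinates are \emph{adjacent} if one of them is a position, or if they are facets meeting in a face of codimension two of $F$. In the latter case, \eqref{eq-facet} applied to edges of the two facets shows that $(x_c,x_{c'})$ maps $M_F$ onto $\Z^2$, with kernel $M_{c\cap c'}$. For any coordinate $c$, the function $x_c$ and the $x_{c'}$ with $c'$ adjacent to $c$ span $N_\R$. This holds because the facet normals of a polytope span the dual of its linear space.

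Given four odd edge vectors, we say that a half-integral coordinate $c$ \emph{singles out} one of them if $x_c$ has one sign on it and the opposite sign on the other three.

\begin{lemma}\label{lem-signs}
The odd edge vectors have the following properties.
\begin{itemize}
\item[(i)] Let $g$ be an odd edge vector and $U\subseteq[k]$. Suppose that each member of a set of odd edge vectors differs from $g$ in at most $r$ positions of $U$. Then there are at most $4r$ positions of $U$ in which some member differs from $g$.
\item[(ii)] Let $g,g'$ be odd edge vectors which agree in at least three positions and differ in at least three. Then every integral coordinate vanishes on $g$ or on $g'$.
\item[(iii)] Every half-integral coordinate takes only the values $\pm\frac12$ on odd edge vectors.
\item[(iv)] Let $C\supseteq[k]$ be a set of half-integral coordinates containing at most two facets, adjacent if there are two. Suppose that each of four odd edge vectors is singled out by some element of $C$. Then at most four positions single out one of these vectors.
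\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise, a minimal subset realizing all these differences has at least five members. So there are members $g_1,\dots,g_5$ and positions $j_1,\dots,j_5$ such that $g_a$ differs from $g$ at $j_b$ exactly when $a=b$. Up to the signs of its columns, the matrix $(x_{j_b}(g_a))$ has entries $\frac12-\delta_{ab}$, and so its determinant is $\pm\frac32$. Replacing the five $e_{j_b}$ by the $g_a$ gives a minimal configuration of index three. This contradicts Lemma~\ref{lem-half}.

(ii) Let $c$ be any facet of $F$, and choose $b\in M_F$ with $x_c(b)=1$. Let $\Gamma$ be generated by $M_c$, $g$, $g'$, and the $e_j$ for the positions where $g$ and $g'$ agree. It is saturated by \eqref{eq-min}. The number $n=x_c(g+g')$ is an integer, and $nb\in\Gamma$. If $n\neq0$, then $b\in\Gamma$. In an expression for $b$, the coefficients of $g$ and $g'$ are equal, as one sees at a position where they differ. Applying $x_c$ gives $n=\pm1$. The same argument applies to $g$ and $-g'$, so
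\begin{equation}\label{eq-sum}
|x_c(g)|+|x_c(g')|\leq1.
\end{equation}
This proves (ii).

(iii) Let $g$ be an odd edge vector. If every odd edge vector differed from $g$ or from $-g$ in at most two positions, then by (i) their images would span a space of dimension at most $9$. This contradicts Lemma~\ref{lem-half}. So there is a $g'$ as in (ii), and \eqref{eq-sum} gives the claim.

(iv) Let $C'\subseteq C$ consist of the coordinates singling out one of the four vectors $g_1,\dots,g_4$. Let $F'$ be the intersection of the facets in $C'$, or $F$ if there are none. The coordinates in $C'$ map $M$ onto $\Z^{C'}\cup(\frac12+\Z)^{C'}$, with kernel
\[
K=M_{F'}+\sum_{j\in[k]\setminus C'}\Z e_j.
\]
The images of the $g_a$ are linearly independent, because the $4\times4$ matrix with entries $\frac12-\delta_{ab}$ is invertible. By (iii), half of their sum has all entries $\pm\frac12$, so it lies in the image of $M$. Thus $K+\sum\Z g_a$ is not saturated, and \eqref{eq-min} gives $k-|C'\cap[k]|+4\geq k$.
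\end{proof}

\subsection{Lengths of parallel edges}

Fix $e\in E(P)$ and a face $Q$ of $P$. A \emph{hub} of $e$ in $Q$ is a vector $h$ such that $h,h-e\in E(Q)$. Hubs come in pairs $\{h,e-h\}$. Let $h$ be a hub of $e$ in $P$, and let $T$ be the plane spanned by $e$ and $h$. By \eqref{eq-min}, these two vectors form a basis of $M\cap T$. The only non-zero vectors of $M\cap T$ having determinant $0$ or $\pm1$ with each of $e$, $h$, $h-e$ are
\begin{equation}\label{eq-six}
\pm e,\qquad\pm h,\qquad\pm(h-e).
\end{equation}
In particular, these are the only edge vectors in $T$. A \emph{neighbor} of $h$ in $Q$ is a vector $a$ such that $a,a-e,a-h\in E(Q)$. It is a hub of $e$ lying outside $T$.

For a subspace $W\subseteq M_\R$, call $x\in W^\perp$ \emph{generic} if it vanishes on no edge vector of $P$ outside $W$. The face $Q^x$ is then parallel to a subspace of $W$. For generic $x\in e^\perp$, let $\ell_Q(x)\geq0$ be the lattice length of $Q^x$, which is a vertex or an edge parallel to $e$. For generic $z\in T^\perp$, define the \emph{jump}
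\[
J_Q(z)=\ell_Q(z+\varepsilon x)-\ell_Q(z-\varepsilon x),\qquad\text{where }x\in e^\perp,\ x(h)>0,\ 0<\varepsilon\ll1.
\]
The face $Q^z$ is a possibly degenerate hexagon with sides in the directions \eqref{eq-six}, and $J_Q(z)$ is the difference between the lengths of its two sides parallel to $e$. Since the boundary of the hexagon closes up, the other two pairs of opposite sides give the same difference, up to fixed signs.

\begin{lemma}\label{lem-length}
The following statements hold.
\begin{itemize}
\item[(i)] $\ell_Q(x)$ depends only on the signs of $x$ on the hubs of $e$ in $Q$.
\item[(ii)] $J_Q(z)$ depends only on the signs of $z$ on the neighbors of $h$ in $Q$.
\item[(iii)] If $Q$ is a proper face and $e\in E(Q)$, then the hubs of $e$ in $Q$, one from each pair, are linearly independent modulo $e$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Along a general segment in $e^\perp$, the function $\ell_Q$ can change only at a generic point $z\in W^\perp$, where $W$ is a plane spanned by $e$ and another edge vector. Its values on the two sides are the lengths of opposite sides of $Q^z$. If $W$ contains no hub of $e$ in $Q$, then either $Q^z$ has no edge parallel to $e$, or by \eqref{eq-min} it has at most two edge directions and is a possibly degenerate parallelogram. In both cases the two lengths agree.

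(ii) Similarly, $J_Q$ can change only at a generic point of $V^\perp$, where $V$ is a three-dimensional space spanned by $T$ and another edge vector. Suppose that it does change there. We must find a neighbor in $V$.

The jump can be computed from any of the three edge directions in $T$. By (i), each of $e$, $h$, $h-e$ therefore has a hub in $Q$ lying in $V\setminus T$. Let $\nu\colon M\cap V\to\Z$ be surjective with kernel $M\cap T$, and let $Z$ be the set of vectors in $E(Q)\cap V$ with $\nu=1$. By \eqref{eq-min}, every edge vector in $V\setminus T$ has $\nu=\pm1$. So each of $e$, $h$, $h-e$ is a difference of two elements of $Z$, and $|Z|\geq3$.

Conversely, let $a,a'\in Z$ be distinct. By \eqref{eq-min}, the triples $(a,a',e)$, $(a,a',h)$, and $(a,a',h-e)$ have determinant $0$ or $\pm1$ in $M\cap V$. Hence $a-a'$ is one of the vectors \eqref{eq-six}. Three points with such differences form a translate of $\pm\{0,e,h\}$. So $Z$ or $-Z$ contains a triple $\{a,a-e,a-h\}$, as required.

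(iii) Let $h_1,\dots,h_s$ be a minimal set of hubs, from distinct pairs, that is dependent modulo $e$. Distinct pairs span distinct planes, so $s\geq3$. As $Q$ is edge-unimodular, each $h_a$ is an integral combination of $e$ and the others, so the dependence has coefficients $\pm1$. After replacing some $h_a$ by $e-h_a$, we have $h_1+\dots+h_s=ne$ with $n\in\Z$. Subtracting $e$ from some of the $h_a$ keeps them in $E(Q)$, and since $s\geq3$ we can arrange in this way that $|n|\geq2$. The resulting edge vectors generate a group containing $ne$ but not $e$, a contradiction.
\end{proof}

\subsection{Even faces}

Call a face \emph{even} if all its edge vectors are even. An even face is proper, so its lattice is generated by its edge vectors and lies in $M^0$. We say that a face $G$ \emph{carries} $i\in[k]$ if $e_i\in E(G)$. Our goal is to carry all of $[k]$ with few even faces. From now on, hubs and neighbors are taken in $P$ unless another face is named. By Lemma~\ref{lem-half}, an even hub of $e_i$ has image $0$ or $\bar e_i$, while an odd hub of $e_i$ has $i$-th entry $\frac12$.

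Let $I$ be the set of $i\in[k]$ such that $e_i$ has an odd hub whose jump $J_P$ is not identically zero. If $i\notin I$, then the function $\ell_P$ of $e_i$ depends only on the signs on the even hubs. It is positive at some $x$. For $j\neq i$, the function $x_j$ vanishes on $e_i$ and on the even hubs, so $\ell_P(x_j+\varepsilon x)>0$ and $P^{x_j}$ carries $i$. Therefore
\begin{equation}\label{eq-plain}
\text{each $i\notin I$ is carried by one of the even faces $P^{x_1}$ and $P^{x_2}$.}
\end{equation}

For $i\in I$, choose an odd hub $h_i$ of $e_i$, with plane $T_i$, and a generic $z_i\in T_i^\perp$ with $J_P(z_i)>0$. The sign can be arranged by replacing $h_i$ with $e_i-h_i$. Let $A_i$ be the set of neighbors of $h_i$. The \emph{rows} of $i$ are the odd edge vectors
\[
h_i,\quad h_i-e_i,\qquad a,\quad a-e_i\quad(a\in A_i\text{ odd}),\qquad h_i-a\quad(a\in A_i\text{ even}).
\]
Let $V_i$ be their span, which is also the span of $T_i$ and $A_i$. Let $Y_i$ be the span of their differences. It is spanned by $e_i$, the even elements of $A_i$, and
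\[
Y_i'=\operatorname{span}\{a-h_i\mid a\in A_i\text{ odd}\}.
\]
Finally, let $B_i\subseteq[k]$ be the set of positions in which the rows of $i$ do not all agree, so $i\in B_i$. For odd $a\in A_i$, the edge vector $a-h_i$ is even, so $a$ differs from $h_i$ in at most one position. Thus for every $j\in B_i$ there is a row differing from $h_i$ in position $j$ only. Lemma~\ref{lem-signs}~(i) gives $|B_i|\leq4$.

\begin{definition}
A function $x\in N_\R$ is \emph{adapted} to $i\in I$ if $x(e_i)=0$, $x(h_i)>0$, and $x(a)z_i(a)\geq0$ for all $a\in A_i$, with strict inequality when $a$ is odd. A set $S\subseteq I$ is \emph{compatible} if a single $x$ is adapted to all its elements.
\end{definition}

A suitable small perturbation of $z_i$ is a generic $t_i\in e_i^\perp$ satisfying all these inequalities strictly.

\begin{lemma}\label{lem-carry}
If $S$ is compatible and $5|S|<k$, then one even face carries all of $S$.
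\end{lemma}

\begin{proof}
The image of $V_i$ in $\R^k$ has dimension at most $|B_i|+1\leq5$. So some non-zero $z\in N_\R$ vanishes on all $V_i$ with $i\in S$, and $Q=P^z$ is a proper face. Let $x$ be adapted to all $i\in S$. Adding a small multiple of $x_j$, with $j\notin S$, preserves this property and makes $x$ non-zero on all odd edge vectors. Then $Q^x$ is even.

Fix $i\in S$, and consider lengths and jumps for $e_i$ and $h_i$. Since $z$ vanishes on $V_i$, Lemma~\ref{lem-length}~(ii) gives
\[
J_Q(z_i)=J_P(z+\varepsilon z_i)=J_P(z_i)>0.
\]
In particular $e_i,h_i,h_i-e_i\in E(Q)$. The function $x'=x+\varepsilon t_i$ is generic in $e_i^\perp$, is positive on $h_i$, and has the signs of $z_i$ on $A_i$. By Lemma~\ref{lem-length}~(iii), there is a generic $z'\in T_i^\perp$ with the same signs as $x'$ on all hubs of $e_i$ in $Q$ outside $T_i$. These hubs include the neighbors of $h_i$ in $Q$, which belong to $A_i$. By Lemma~\ref{lem-length}~(i) and (ii), for small $\varepsilon'>0$,
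\[
\ell_Q(x')=\ell_Q(z'+\varepsilon'x')\geq J_Q(z')=J_Q(z_i)>0.
\]
Hence $Q^{x'}$ is an edge of $Q^x$ parallel to $e_i$.
\end{proof}

\subsection{Construction of compatible sets}

We distinguish two cases, and in each we set aside a set $\Omega$ of at most two positions.
\begin{itemize}
\item \emph{Case I.} Every half-integral coordinate vanishes on $Y_i'$ for all $i\in I$. Put $\Omega=\{1\}$.
\item \emph{Case II.} There are $i_0\in I$, an odd $a_0\in A_{i_0}$, and a half-integral coordinate $c_0$ with $x_{c_0}(a_0-h_{i_0})\neq0$. Necessarily $c_0\neq i_0$. We choose these data with $c_0$ a position if this is possible. So if $c_0$ is a facet, then $B_i=\{i\}$ for all $i\in I$. Put $\Omega=\{i_0,c_0\}\cap[k]$.
\end{itemize}
Call $i,l\in I\setminus\Omega$ \emph{distant} if, outside $B_i\cup B_l\cup\Omega$, the vectors $h_i$ and $h_l$ agree in at least four positions and differ in at least four. The same then holds for any row of $i$ and any row of $l$. By Lemma~\ref{lem-signs}~(ii),
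\begin{equation}\label{eq-local}
\text{if $i$ and $l$ are distant, each integral coordinate vanishes on $V_i$ or on $V_l$.}
\end{equation}

\begin{lemma}\label{lem-color}
The set $I\setminus\Omega$ is a union of $32$ sets of pairwise distant indices.
\end{lemma}

\begin{proof}
Fix $i$, and let $l\notin B_i$ be an index in $I\setminus\Omega$ which is not distant from $i$. For a suitable sign, $\pm h_l$ differs from $h_i$ in at most three positions outside $B_i\cup B_l\cup\Omega$. With this sign, one of $\pm h_l$ and $\pm(h_l-e_l)$ differs from $h_i$ at $l$, and it differs from $h_i$ in at most $3+|B_l|\leq7$ positions outside $B_i\cup\Omega$. By Lemma~\ref{lem-signs}~(i), there are at most $28$ such $l$. Counting $B_i\setminus\{i\}$ as well, at most $31$ other indices are not distant from $i$. A greedy coloring finishes the proof.
\end{proof}

\begin{lemma}\label{lem-case-one}
In Case I, a set $S$ of pairwise distant indices is a union of two compatible sets.
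\end{lemma}

\begin{proof}
Let $i\in S$, and let $c$ be a coordinate which is non-zero on $Y_i'$. Then $c$ is an integral facet, and $x_c(y)\neq0$ for some $y=a-h_i$ with $a\in A_i$ odd. All positions vanish on $y$, so $y\in E(P)\cap M_F$.

We claim that $x_c$ vanishes on the even elements of $A_i$. Such an element is $b$ or $e_i-b$, where $b\in M_F$ and both $b$ and $e_i-b$ are edge vectors. If $x_c(b)\neq0$, then \eqref{eq-facet} gives $b\equiv\theta y$ modulo $M_c$, with $\theta=\pm1$. Among the edge vectors $h_i$, $h_i-e_i$, $a$, $a-e_i$ there are two, $p$ and $p'$, with $p-p'=e_i+\theta y$. The vectors $p,e_i,y$ are independent modulo $L_c$. So
\[
M_c+\Z p+\Z p'+\Z(e_i-b)
\]
contains $2e_i$ but not $e_i$. This contradicts \eqref{eq-min} and proves the claim.

The coordinates span $N_\R$, so some linear combination $n_i$ of those that are non-zero on $Y_i'$ agrees with $z_i$ on $Y_i'$. It vanishes on $e_i$ and on the even elements of $A_i$. By \eqref{eq-local}, it also vanishes on $V_l$ for all $l\in S\setminus\{i\}$.

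The function $x_1$ vanishes on $Y_i$ but not on $h_i$. Hence $x=n_i+\alpha x_1$ satisfies $x(a)=x(h_i)+z_i(a)$ for all odd $a\in A_i$, and it is adapted to $i$ whenever $x(h_i)$ is small and positive. This happens for an open interval of values of $\alpha$. Choosing a non-zero one and rescaling, we find $\lambda_i>0$ and $\theta_i=\pm1$ such that $\lambda_in_i+\theta_ix_1$ is adapted to $i$. For each $\theta=\pm1$, the function $\theta x_1+\sum_{i\in S}\lambda_in_i$ is then adapted to all $i\in S$ with $\theta_i=\theta$.
\end{proof}

\begin{lemma}\label{lem-case-two}
In Case II, a set of pairwise distant indices is a union of four compatible sets.
\end{lemma}

\begin{proof}
For each index $i$ in the set, let $g_i=\pm h_i$ be normalized by $x_{i_0}(g_i)=\frac12$. Split the set into two parts according to the value of $x_{c_0}(g_i)$, and let $S$ be a non-empty part. We show in three steps that $S$ is a union of two compatible sets.

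\smallskip
\emph{Step 1. We have $i\notin B_l$ for distinct $i,l\in S$, and the vectors $h_i$, $i\in S$, are linearly independent modulo $\sum_{l\in S}Y_l$.}

The four odd edge vectors $h_{i_0}$, $h_{i_0}-e_{i_0}$, $a_0$, $a_0-e_{i_0}$ agree in all positions outside $\Omega$, and $(x_{i_0},x_{c_0})$ takes all four values on them. For an odd edge vector $g$, let $D(g)$ be the set of positions outside $\Omega$ in which $g$ differs from these four.

Suppose that $g$ and $g'$ agree at $i_0$ and $c_0$, and that the symmetric difference of $D(g)$ and $D(g')$ has at least four elements. We claim that these sets are nested. Among the four vectors above, let $p$ differ from $g$ at $i_0$ but not at $c_0$, and let $p'$ differ from $g$ at $c_0$ but not at $i_0$. In the quadruple $p,p',g,g'$, the coordinate $i_0$ singles out $p$ and $c_0$ singles out $p'$. The elements of $D(g)\setminus D(g')$ single out $g$, and those of $D(g')\setminus D(g)$ single out $g'$. At least five positions are involved, so by Lemma~\ref{lem-signs}~(iv) one of the two differences is empty.

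Hence the sets $D_i=D(g_i)$, $i\in S$, form a strictly increasing chain in a suitable order. For $j\in B_i\setminus\Omega$, some row of $i$ differs from $h_i$ in position $j$ only and agrees with $h_i$ at $i_0$ and $c_0$. (If $c_0$ is a facet, then $j=i$ and this row is $h_i-e_i$.) Suppose that $D_i\subsetneq D_l$. By the claim, the inclusion persists if we change $D_i$ in one element of $B_i\setminus\Omega$, or $D_l$ in one element of $B_l\setminus\Omega$, or both. Therefore
\begin{equation}\label{eq-chain}
B_i\setminus\Omega\subseteq D_l,\qquad B_l\cap D_i=\emptyset,\qquad B_i\cap B_l\subseteq\Omega.
\end{equation}
The last inclusion gives the first assertion of this step.

Write $S=\{i_1,\dots,i_r\}$ with $D_{i_1}\subsetneq\dots\subsetneq D_{i_r}$. For $1\leq s<r$, choose $j_s\in D_{i_{s+1}}\setminus D_{i_s}$ outside $B_{i_s}\cup B_{i_{s+1}}$. Choose also a position $j_0\notin B_{i_1}\cup B_{i_r}\cup\Omega$ in which $g_{i_1}$ and $g_{i_r}$ agree. By \eqref{eq-chain}, none of $j_0,\dots,j_{r-1}$ lies in any $B_l$ with $l\in S$, so these coordinates vanish on $\sum_{l\in S}Y_l$. Along $g_{i_1},\dots,g_{i_r}$, the function $x_{j_0}$ is constant, while for $s\geq1$ the function $x_{j_s}$ changes sign exactly once, after the $s$-th term. The resulting $r\times r$ matrix is invertible, which gives the second assertion.

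\smallskip
\emph{Step 2. For $i\in S$, the space $Z_i=Y_i\cap\sum_{l\in S\setminus\{i\}}Y_l$ has dimension at most one.}

Suppose that it contains a plane $Z$. Choose a coordinate $c$ which is non-zero on $Z$, and then an adjacent coordinate $c'$ which is non-zero on $Z\cap\ker x_c$. Each of $c,c'$ is non-zero on $Y_i$ and on some $Y_l$ with $l\in S\setminus\{i\}$. So both are half-integral by \eqref{eq-local}, and both differ from $i$ by Step~1.

We check that $x_c$ vanishes on the even elements of $A_i$; the same argument applies to $x_{c'}$. This is clear if $c$ is a position. Let $c$ be a facet, and suppose that it fails. Then there is an edge vector $e'=e_i-b$, with $b\in E(P)\cap M_F$, such that $x_c(e')=\pm1$. Replacing $e_i$ by $e'$ gives a minimal configuration with the same $M^0$ and the same $x_1,\dots,x_k$. Its coordinate function at $c$ is $x_c-x_c(e')x_i$. This function is integral, and it is non-zero on $e_i$, hence on a row of $i$. By Lemma~\ref{lem-signs}~(ii) for the new configuration, it vanishes on $V_l$ for all $l\in S\setminus\{i\}$. Since $x_i$ vanishes on these $Y_l$, so does $x_c$, a contradiction.

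It follows that $(x_c,x_{c'})$ has rank two on $Y_i'$. So it takes at least three of the four values $(\pm\frac12,\pm\frac12)$ on $h_i$ and the odd elements of $A_i$. Among these hubs choose $p,p',p''$ such that $p'$ differs from $p$ at $c$ but not at $c'$, and $p''$ differs from $p$ at $c'$ but not at $c$. Let $g$ be a row of some $l\in S\setminus\{i\}$, and suppose that
\[
x_c(g)x_{c'}(g)=x_c(p)x_{c'}(p).
\]
Changing the sign of $g$ if needed, we may assume that it agrees with $p$ at $c$ and $c'$. Subtract $e_i$ from some of $p,p',p''$ so that at position $i$ the vectors $p',p''$ agree with $g$ and $p$ does not. They remain odd edge vectors with the same values at $c$ and $c'$. Now $i$, $c$, $c'$ single out $p$, $p'$, $p''$ respectively. As $i$ and $l$ are distant, at least four positions single out $g$. This contradicts Lemma~\ref{lem-signs}~(iv).

Thus $x_c(g)x_{c'}(g)=-x_c(p)x_{c'}(p)$ for all rows $g$ of all $l\in S\setminus\{i\}$. So one of $x_c\pm x_{c'}$ vanishes on all these rows, and hence on $Z$. This contradicts the choice of $c$ and $c'$.

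\smallskip
\emph{Step 3. Construction of the adapted functions.}

By Step~1, every $x_l$ with $l\in S$ vanishes on every $Z_i$. So $Z_i$ meets the span of $\{e_l\mid l\in S\}$ only in $0$. We can therefore choose $x^0\in N_\R$ vanishing on these $e_l$ and on none of the non-zero $Z_i$. We can also take $t_i$ to be non-zero on $Z_i$ when $Z_i\neq0$. By Step~2, after multiplying $t_i$ by a positive number, we have $t_i=\theta_ix^0$ on $Z_i$ with $\theta_i=\pm1$. By the definition of $Z_i$, there is $n_i\in N_\R$ which equals $t_i-\theta_ix^0$ on $Y_i$ and vanishes on $Y_l$ for all $l\in S\setminus\{i\}$.

Fix $\theta=\pm1$. The function $\theta x^0+\sum_{l\in S}n_l$ agrees with $t_i$ on $Y_i$ whenever $\theta_i=\theta$. By Step~1, we can change it so that it also agrees with $t_i$ on $h_i$ for each such $i$, without changing it on $\sum_{l\in S}Y_l$. It then agrees with $t_i$ on $V_i=Y_i+\R h_i$. So it is adapted to all $i\in S$ with $\theta_i=\theta$.
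\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm-helly}]
By Lemmas~\ref{lem-color}, \ref{lem-case-one}, and \ref{lem-case-two}, the set $I\setminus\Omega$ can be partitioned into at most $128$ compatible sets. Cut these into pieces with at most $\lceil k/6\rceil$ elements. This can be done with at most $128+6=134$ pieces in total. Since $5\lceil k/6\rceil<k$, Lemma~\ref{lem-carry} shows that each piece is carried by an even face. The indices outside $I$ are carried by two even faces by \eqref{eq-plain}, and those in $\Omega$ by at most two even edges.

The lattices of these faces, at most $138$ in number, lie in $M^0$, and their sum contains $e_1,\dots,e_k$. Adding $M_F$, we have written $M^0$ as a sum of at most $139$ face lattices. As $M^0$ is not saturated, this contradicts the hypothesis on $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
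Part (i) follows from Lemma~\ref{lem-easy} and Proposition~\ref{prop-reduced}. Under the hypothesis of (ii), $P$ is $\mu$-saturated by Proposition~\ref{prop-reduced}. The same holds under the hypothesis of (iii) by Theorem~\ref{thm-flat}, since $m-2\geq\mu\geq\min\{d,3\}$. We conclude by Lemma~\ref{lem-easy} if $\mu=d$, and by Theorem~\ref{thm-helly} if $\mu=140$.
\end{proof}

\begin{corollary}
If the diagonal action of $H$ on $X_P^{140}$ has connected stabilizers, then so does its action on $X_P^m$ for every $m$.
\end{corollary}

\begin{proof}
Consider a point of $X_P^m$ whose $i$-th entry lies in the orbit of the face $F_i$. Its stabilizer has character group $M/\sum M_{F_i}$, so it is connected exactly when $\sum M_{F_i}$ is saturated. Now apply Theorem~\ref{thm-helly} and Lemma~\ref{lem-easy}.
\end{proof}

\section{Explicit examples}\label{sec-examples}

The roots of type $A$ form a unimodular system. So $f_m$ is flat with reduced fibers for all $m$ whenever $P$ is a lattice generalized permutohedron, for instance a product of standard simplices or a matroid base polytope. In dimension two the complete list is short.

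\begin{corollary}\label{cor-surfaces}
Let $P$ be a lattice polygon and $m\geq4$. Then $f_m$ is flat if and only if $X_P$ is $\PP^1\times\PP^1$ or the blow up of $\PP^2$ at no more than three of its torus fixed points.
\end{corollary}

\begin{proof}
A polygon is edge-unimodular if and only if its edge vectors are among $\pm e$, $\pm h$, $\pm(h-e)$ for some basis $e,h$ of $M$. Equivalently, its normal fan is obtained from the fan of the del Pezzo surface of degree six by deleting pairwise non-adjacent rays. This gives the five surfaces listed, and Theorem~\ref{thm-main} applies.
\end{proof}

\begin{example}\label{ex-octagon}
Let $X_P$ be the blow up of $\PP^1\times\PP^1$ at its four torus fixed points. By \cite[Example~5.3]{DRS22}, $f_2$ is flat with non-reduced fibers. By Corollary~\ref{cor-surfaces}, $f_m$ is not flat for any $m\geq4$. As $f_1$ is the map from $X_P$ to a point, this example also shows that Theorem~\ref{thm-main}~(ii) is optimal for $d=2$.
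\end{example}

\begin{example}
Let $M=\Z^3$ and
\[
P=\{y\in[0,3]^3\mid y_1-y_2\leq2,\ y_2-y_3\leq2,\ y_3-y_1\leq2\}.
\]
Each edge direction is cut out by two equations of the form $y_i=0$ or $y_i=y_j$. So up to sign the edge vectors lie in $\{0,1\}^3$, and the primitive facet normals take only the values $0,\pm1$ on them. By Lemma~\ref{lem-direct}, $P$ is $2$-saturated. On the other hand, the segment from $(2,0,0)$ to $(3,1,0)$ is an edge. By symmetry, $(1,1,0)$, $(0,1,1)$, and $(1,0,1)$ are edge vectors, and their determinant is $2$. Hence $f_2$ has reduced fibers and $f_3$ does not, so Theorem~\ref{thm-main}~(ii) is optimal for $d=3$.
\end{example}

\begin{example}\label{ex-cross}
Let $d\geq4$, let $u_1,\dots,u_d$ be the standard basis of $\Z^d$, and let $M\subseteq\Z^d$ consist of the vectors with even coordinate sum. Consider the cross-polytope
\[
P=u_1+\Conv(\pm u_1,\dots,\pm u_d).
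\]
Its edge vectors are the $\pm u_i\pm u_j$ with $i\neq j$. The group generated by $u_1\pm u_2$ and $u_3\pm u_4$ does not contain $u_1+u_3$, so $P$ is not $4$-saturated.

We claim that $P$ is $3$-saturated. Take three proper faces whose lattices have a direct sum of rank $d$. Each face is a simplex, and the edges of a spanning tree give a basis of its lattice. Representing $\pm u_i\pm u_j$ by an edge $ij$, the three trees form a multigraph on $\{1,\dots,d\}$ with $d$ edges. Since the $d$ vectors are independent, each connected component has as many edges as vertices. So it contains exactly one cycle, and it contributes a factor $\pm2$ to the determinant. A cycle uses edges of at least two trees, and each tree lies in one component. Hence there is only one component. The direct sum then has index two in $\Z^d$ and equals $M$, which proves the claim by Lemma~\ref{lem-direct}.

Thus $f_3$ is flat with reduced fibers and $f_4$ has non-reduced fibers. By Theorem~\ref{thm-flat}, $f_m$ is not flat for $m\geq6$. In particular, Theorem~\ref{thm-main}~(ii) is optimal for $d=4$.
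\end{example}

\begin{remark}
Two numerical questions are left open. By Example~\ref{ex-cross}, the best constant in Theorem~\ref{thm-helly} lies between $4$ and $140$. We know of no $4$-saturated polytope which is not edge-unimodular. By Example~\ref{ex-octagon}, the bound $\mu+2$ in Theorem~\ref{thm-main}~(iii) cannot be lowered to $\mu$ in general. We do not know whether $\mu+1$ suffices.
\end{remark}

\end{document}
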